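\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\FW}{\mathfrak{W}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\HO}{\mathbf{H}}
\newcommand{\UEA}{\mathbf{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}

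\title[Difference operators and the CoHA of $\BA^2$]{Difference operators, W algebras, and the cohomological Hall algebra of $\BA^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Davison's description of the equivariant cohomological Hall algebra of $\BA^2$ in terms of $W_{1+\infty}$ and the affine Yangian, including spherical generation for every torus and the calculation of the affine BPS Lie algebras. The product is determined from the Betti numbers of the commuting stack by evaluating shuffle elements on arithmetic progressions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hall algebras}
Let $C_d\subset\mathfrak{gl}_d^2$ be the variety of pairs of commuting complex matrices, so that $C_d/\GL_d$ is the stack of length $d$ sheaves on $\BA^2$. The torus $T=(\BC^*)^2$ rescales the two matrices, with weights $t_1,t_2$. In suitable coordinates, a linear action of a torus $T'$ on $\BA^2$ is given by a homomorphism $T'\to T$, and we put
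\[
\CA^{T'}=\bigoplus_{d\geq 0}\HO^{\mathrm{BM}}_{\GL_d\times T'}(C_d,\BQ).
\]
The product of Schiffmann and Vasserot \cite{SV13} makes this an algebra over $\HO_{T'}=\HO(\mathrm{B}T',\BQ)$, the cohomological Hall algebra (CoHA) of $\BA^2$. We write $\CA$ when $T'$ is trivial. Let $u$ denote the first Chern class of the tautological rank $d$ bundle. Since $C_1=\BA^2$, the length one part $\CA^{T'}_1$ is free over $\HO_{T'}$ on the classes $e_a=u^a\cap[C_1]$, for $a\geq 0$.

These algebras were determined by Davison \cite{Dav22}. The purpose of this paper is to prove his four main theorems by a shorter route.

\subsection{Donaldson--Thomas theory}
\label{DT_sec}
Dimensional reduction identifies $\CA^{T'}$, together with the action of $u$, with the critical CoHA \cite{KS11} of the three loop quiver with potential $\omega[a,a^*]$; see \cite[App.~A]{Dav17}, \cite[Appendix]{RS17} and \cite{YZ20}. Any torus that rescales the three loops and preserves the potential acts through $T$.

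On the critical side one finds two further objects. The first is the perverse filtration $\FP_\bullet$ of $\CA$, whose piece $\fg=\bigoplus_{d\geq1}\FP_1\CA_d$ is the BPS Lie algebra \cite{DM20}. The \emph{affine BPS Lie algebra} is the subspace
\[
\hat{\fg}=\BQ[u]\cdot\fg\subset\CA.
\]
For the second, let $\BC^*$ act on $\BA^2$ with weights $(1,0)$, and write $\HO_{\BC^*}=\BQ[t]$. In \cite[\S3]{Dav22} the algebra $\CA^{\BC^*}$ is made into a $\BQ[t]$-bialgebra, graded by length, and the \emph{deformed affine BPS Lie algebra} $\hat{\fg}^{\BC^*}$ is defined as its Lie algebra of primitive elements. We will not need the construction of the coproduct, because we will show that there is exactly one such bialgebra structure.

\subsection{Results}
Let $W^+_{1+\infty}$ be the Lie algebra over $\BQ$ spanned by the differential operators $z^mD^a$ with $m\geq1$ and $a\geq0$, where $D=z\,d/dz$. Its Rees Lie algebra for the order filtration is the free $\BQ[t]$-module $\FW\subset W^+_{1+\infty}[t^{\pm1}]$ with basis
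\[
E_{m,a}=t^{a-1}z^mD^a\qquad(m\geq1,\ a\geq0).
\]
The associated graded Lie algebra is $\fw=\FW/t\FW$. It has the same basis, and bracket
\begin{equation}
\label{bracket}
[E_{m,a},E_{n,b}]=(an-bm)E_{m+n,a+b-1}.
\end{equation}
In \cite{Dav22}, $\FW$ and $\fw$ are denoted $\mathbf{R}_F[W^+_{1+\infty}]$ and $\Gr^F_\bullet W^+_{1+\infty}$.

\begin{thmx}[Theorems \ref{algebras} and \ref{lie}]
\label{ThmA}
There is an isomorphism of algebras $\CA\cong\UEA(\fw)$ sending $e_a$ to $E_{1,a}$. It identifies $\hat{\fg}$ with $\fw$.
\end{thmx}

\begin{thmx}[Theorem \ref{algebras}]
\label{ThmB}
For every $T'\to T$, the $\HO_{T'}$-algebra $\CA^{T'}$ is spherically generated, that is, generated by $\CA_1^{T'}$.
\end{thmx}

\begin{thmx}[Theorems \ref{algebras} and \ref{lie}]
\label{ThmC}
Let $\BC^*$ act with weights $(1,0)$. There is an isomorphism of $\BQ[t]$-algebras $\CA^{\BC^*}\cong\UEA_{\BQ[t]}(\FW)$ sending $e_a$ to $E_{1,a}$. It identifies $\hat{\fg}^{\BC^*}$ with $\FW$.
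\end{thmx}

Put $R=\HO_T=\BQ[t_1,t_2]$ and
\[
t_3=-t_1-t_2,\qquad \sigma_2=t_1t_2+t_1t_3+t_2t_3,\qquad \sigma_3=t_1t_2t_3.
\]
The positive half $\CY$ of the affine Yangian of $\mathfrak{gl}_1$ is the $R$-algebra with generators $e_0,e_1,\ldots$ and relations
\begin{gather}
\label{Y1}
\begin{aligned}
&[e_{i+3},e_j]-3[e_{i+2},e_{j+1}]+3[e_{i+1},e_{j+2}]-[e_i,e_{j+3}]\\
&\qquad+\sigma_2([e_{i+1},e_j]-[e_i,e_{j+1}])=-\sigma_3(e_ie_j+e_je_i),
\end{aligned}\\
\label{Y2}
\sum_{\pi\in\FS_3}[e_{i_{\pi(1)}},[e_{i_{\pi(2)}},e_{i_{\pi(3)}+1}]]=0.
\end{gather}

\begin{thmx}[Theorem \ref{yangian}]
\label{ThmD}
There is an isomorphism of $R$-algebras $\CY\cong\CA^T$ sending $e_a$ to $e_a$.
\end{thmx}

\subsection{Earlier proofs, and the present one}
The proof in \cite{Dav22} starts with the non-equivariant algebra. It uses a cocommutative coproduct, an action of a Heisenberg algebra by derivations, and Lehn's commutation relations on Hilbert schemes \cite{Leh99}. The equivariant statements then draw on the injectivity of the map to the shuffle algebra \cite{Dav23}, the Yangian relations of \cite{RSYZ20}, and a theorem of Tsymbaliuk \cite[App.~C]{Tsy17}. A second proof, which applies to every smooth surface with pure cohomology, is due to Mellit, Minets, Schiffmann and Vasserot \cite{MMSV23}. They construct and compare faithful representations, by way of Hecke operators on Hilbert schemes.

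We start instead with the full torus. Let $\CS$ be the spherical shuffle algebra, which is a quotient of the spherical subalgebra of $\CA^T$. A direct substitution gives a surjection
\[
\CS/t_2\CS\twoheadrightarrow\UEA_{\BQ[t]}(\FW)
\]
(Proposition \ref{strings}). This forces $\CS$ to be at least as large as the whole of $\CA^T$, and Theorem \ref{ThmB} and the algebra isomorphisms of Theorems \ref{ThmA} and \ref{ThmC} follow at once. Theorem \ref{ThmD} needs in addition a presentation of $\fw$, which we deduce from two instances of the Jacobi identity (Proposition \ref{presentation}). No Hilbert schemes appear, and the injectivity of the map to the shuffle algebra is a consequence of the argument.

The algebra isomorphisms rest on one deep result, which we quote: the Betti numbers of $C_d/\GL_d$ (Theorem \ref{betti}). This is a statement about vector spaces, and is also the starting point of \cite{Dav22}. To identify $\hat{\fg}$ we also quote the general PBW theorem of \cite{DM20}, which underlies its definition.

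Several ideas are borrowed. Concluding by a comparison of graded dimensions is common to \cite{Dav22} and \cite{MMSV23}. Evaluation on arithmetic progressions is a standard tool for Feigin--Odesskii shuffle algebras. Its relation with difference operators is due to Finkelberg, Frassek and Tsymbaliuk \cite{FT19,FrT22,Tsy23}, and Proposition \ref{strings} is a degenerate case of that relation, which we prove directly. The same evaluations are used in \cite{Neg24,JN26} to describe nilpotent Hall algebras by divisibility conditions. Presentations of the kind given in Proposition \ref{presentation} appear in \cite{Tsy17,MMSV23}. The comparison of perverse and cohomological degrees in Theorem \ref{lie} is similar to an argument of Hennecart \cite{Hen26} for the nilpotent CoHAs.

\subsection{Notation and conventions}
\begin{itemize}
\item Our algebras are graded by length (a subscript) and by cohomological degree (a superscript). The class of an invariant $n$-dimensional subvariety of $C_d$ has degree $2d^2-2n$, and $t,t_1,t_2,u$ have degree $2$. So $e_a$ has length $1$ and degree $2a-2$. We give $E_{m,a}$ length $m$ and degree $2a-2$.
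\item In each length, the degrees are bounded below and the graded pieces are finite-dimensional. In particular the graded Nakayama lemma applies. We write $\chi(V)=\sum_{d,j}\dim(V_d^j)v^dq^j$, and compare such series coefficientwise. We put
\[
\Omega=\prod_{m\geq1}\prod_{a\geq0}(1-v^mq^{2a-2})^{-1}.
\]
\item We abbreviate $\UEA_{\BQ[t]}(\FW)$ to $U$. By the classical PBW theorem, $\chi(U)=\Omega/(1-q^2)$.
\item In a Hall product, the first factor is the subobject. The opposite convention changes the sign of $\sigma_3$ in \eqref{Y1}, and this is undone by $e_a\mapsto(-1)^ae_a$.
\end{itemize}

\section{Algebraic background}

\subsection{The Lie algebra $W^+_{1+\infty}$ and difference operators}
\begin{lemma}
\label{gen}
The elements $E_{1,a}$ generate $\fw$ as a Lie algebra over $\BQ$, and $\FW$ as a Lie algebra over $\BQ[t]$.
\end{lemma}
\begin{proof}
In $\fw$ we have $[E_{1,a+1},E_{m,0}]=(a+1)mE_{m+1,a}$, so the first claim follows by induction on $m$. The second follows by Nakayama's lemma.
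\end{proof}

Let $\CD$ be the associative $\BQ[t]$-algebra generated by the operators $\tau=t^{-1}z$ and $w=tD$. It is free over $\BQ[t]$ on the monomials $\tau^mw^a$ with $m,a\geq0$, and
\[
w\tau=\tau(w+t),\qquad E_{m,a}=t^{m-1}\tau^mw^a.
\]
Thus $\FW\subset\CD$. We write $\tau_s,w_s$ for the generators of the $s$th factor of $\CD^{\otimes N}$, the tensor product being over $\BQ[t]$. Sending $\xi\in\FW$ to the sum of its copies in the $N$ factors defines an algebra homomorphism
\[
\rho_N\colon U\to\CD^{\otimes N},\qquad \rho_N(E_{1,a})=\sum_{s=1}^N\tau_sw_s^a.
\]
The following fact is standard.

\begin{lemma}
\label{faithful}
An element of $U$ that is killed by every $\rho_N$ is zero.
\end{lemma}
\begin{proof}
Nonzero scalars are not killed. Let $y\in U$ have PBW filtration degree exactly $N\geq1$, with nonzero symbol $\overline{y}\in\Sym^N_{\BQ[t]}(\FW)$. Apply $\rho_N$, and then project onto the span of the monomials in which all of $\tau_1,\ldots,\tau_N$ occur. This kills every product of fewer than $N$ elements of $\FW$, and sends a product $\xi_1\cdots\xi_N$ to $\sum_{\pi\in\FS_N}\xi_{\pi(1)}\otimes\cdots\otimes\xi_{\pi(N)}$. So $y$ is sent to the symmetrisation of $\overline{y}$, a nonzero element of $\FW^{\otimes N}\subset\CD^{\otimes N}$.
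\end{proof}

\subsection{A presentation of the associated graded Lie algebra}
This subsection and Lemma \ref{relations} are needed only for Theorem \ref{ThmD}. Let $\CL$ be the Lie algebra over $\BQ$ with generators $e_a$ and relations \eqref{Y1}, \eqref{Y2}, taken with $\sigma_2=\sigma_3=0$. Then $\CY/(t_1,t_2)\CY=\UEA(\CL)$.

\begin{proposition}
\label{presentation}
There is an isomorphism $\lambda\colon\CL\to\fw$ sending $e_a$ to $E_{1,a}$.
\end{proposition}
\begin{proof}
Put $\epsilon_m(s)=\sum_{a\geq0}E_{m,a}s^a/a!$. Then \eqref{bracket} becomes
\begin{equation}
\label{series}
[\epsilon_m(s_1),\epsilon_n(s_2)]=(ns_1-ms_2)\,\epsilon_{m+n}(s_1+s_2).
\end{equation}
In terms of the generating series $\epsilon_1$ of the generators, the first defining relation of $\CL$ reads
\begin{equation}
\label{L1}
(\partial_{s_1}-\partial_{s_2})^3[\epsilon_1(s_1),\epsilon_1(s_2)]=0.
\end{equation}
Whenever \eqref{series} holds for $m=n=1$, differentiating it gives
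\[
[\epsilon_1(s_2),\epsilon_1'(s_3)]+[\epsilon_1(s_3),\epsilon_1'(s_2)]=-2\epsilon_2(s_2+s_3),
\]
so that the second defining relation reads
\begin{equation}
\label{L2}
\sum_{\mathrm{cyclic}}[\epsilon_1(s_1),\epsilon_2(s_2+s_3)]=0.
\end{equation}
Both relations hold in $\fw$ by \eqref{series}. Hence $\lambda$ exists, and it is bijective in length one.

Let $d\geq2$, and suppose that $\lambda$ is bijective in lengths less than $d$. For $m<d$ we may then regard $\epsilon_m$ as a series with coefficients in $\CL_m$, and \eqref{series} holds in $\CL$ for $m+n<d$. For $0<m<d$ define
\[
F_m(\alpha)=[\epsilon_m(ms+\alpha),\epsilon_{d-m}((d-m)s-\alpha)]\in\CL_d[[s,\alpha]].
\]
We suppress the variable $s$, and note that $F_{d-m}(-\alpha)=-F_m(\alpha)$. The two arguments in $F_1$ are independent linear forms in $s$ and $\alpha$, so the coefficients of $F_1$ span $[\CL_1,\CL_{d-1}]=\CL_d$. Also, $\lambda(F_1(\alpha))=d\alpha\,\epsilon_d(ds)$.

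Write $F_1(\alpha)=\sum_kf_k(s)\alpha^k$. It is enough to prove that $f_k=0$ for $k\neq1$. For then the coefficients of $f_1$ span $\CL_d$, and $\lambda$ maps them to a basis of $\fw_d$.

If $d=2$, then $F_1$ is odd in $\alpha$, and $\partial_\alpha^3F_1=0$ by \eqref{L1}. So only $f_1$ survives.

If $d=3$, put $(s_1,s_2,s_3)=(s+\alpha,s+\alpha,s-2\alpha)$ in \eqref{L2}. This gives $2F_1(\alpha)+F_1(-2\alpha)=0$, that is, $(2+(-2)^k)f_k=0$. Again only $f_1$ survives.

Finally let $d\geq4$. Take positive integers with $m_1+m_2+m_3=d$, and take $\alpha_1+\alpha_2+\alpha_3=0$. By \eqref{series}, the Jacobi identity for the three series $\epsilon_{m_i}(m_is+\alpha_i)$ is
\[
\sum_{\mathrm{cyclic}}(m_3\alpha_2-m_2\alpha_3)F_{m_1}(\alpha_1)=0.
\]
We use it twice, cancelling a factor $\alpha$ the first time and $d\alpha$ the second:
\begin{align*}
(m_i)&=(1,1,d-2),&(\alpha_i)&=(\alpha,0,-\alpha):&F_2(\alpha)&=F_1(\alpha)-(d-1)F_1(0),\\
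(m_i)&=(1,2,d-3),&(\alpha_i)&=(\alpha,2\alpha,-3\alpha):&F_2(2\alpha)&=2F_1(\alpha).
\end{align*}
Therefore $F_1(2\alpha)-2F_1(\alpha)=(d-1)F_1(0)$. Comparing coefficients gives $df_0=0$, and $(2^k-2)f_k=0$ for $k\geq1$, as required.
\end{proof}

\subsection{The shuffle algebra}
Write $x_{ij}=x_i-x_j$, and set
\[
\zeta(x)=\frac{(x-t_1)(x-t_2)(x-t_3)}{x}=x^2+\sigma_2-\frac{\sigma_3}{x}.
\]
The shuffle algebra is $\CV=\bigoplus_{d\geq0}R[x_1,\ldots,x_d]^{\FS_d}$, with the associative product
\[
fg=\sum_{\pi}\pi\Big(f(x_1,\ldots,x_d)\,g(x_{d+1},\ldots,x_{d+d'})\prod_{i\leq d<j}\zeta(x_{ij})\Big),
\]
where $\pi$ runs over the $(d,d')$-shuffles. An element of $\CV_d$ of total degree $k$ in the $x_i$ and $t_1,t_2$ has cohomological degree $2k-2d^2$. We let $\CS\subset\CV$ be the $R$-subalgebra generated by the elements $e_a=x_1^a\in\CV_1$.

\begin{lemma}
\label{relations}
The elements $e_a\in\CS$ satisfy \eqref{Y1} and \eqref{Y2}.
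\end{lemma}
\begin{proof}
Put $\mu=x_1^ix_2^j$, $\mu'=x_1^jx_2^i$ and $x=x_{12}$. Then
\[
[e_i,e_j]=-2\sigma_3(\mu-\mu')/x,\qquad e_ie_j+e_je_i=2(x^2+\sigma_2)(\mu+\mu').
\]
The left side of \eqref{Y1} is obtained from the first expression by multiplying $\mu$ by $x^3+\sigma_2x$ and $\mu'$ by $-(x^3+\sigma_2x)$. This proves \eqref{Y1}.

The first expression also gives $[e_i,e_{j+1}]+[e_j,e_{i+1}]=2\sigma_3(\mu+\mu')$. So the left side of \eqref{Y2} is the symmetric polynomial $2\sigma_3\sum_{\pi}x_1^{i_{\pi(1)}}x_2^{i_{\pi(2)}}x_3^{i_{\pi(3)}}$ multiplied by
\[
\sum_{\mathrm{cyclic}}\big(\zeta(x_{12})\zeta(x_{13})-\zeta(x_{21})\zeta(x_{31})\big)=-2\sigma_3\sum_{(a,b,c)}\frac{x_{ab}^2+\sigma_2}{x_{ac}},
\]
where $(a,b,c)$ runs over the orderings of $\{1,2,3\}$. The terms $(a,b,c)$ and $(c,b,a)$ of the last sum add up to $x_a+x_c-2x_b$, and these three linear forms add up to zero.
\end{proof}

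\section{Hall algebra and DT theory background}

\subsection{Betti numbers and change of torus}
\begin{theorem}[{\cite[Thms.~A, D and 5.1]{Dav23}; see also \cite{KV23}}]
\label{betti}
We have $\chi(\CA)=\Omega$. In particular, $\CA$ is concentrated in even degrees.
\end{theorem}

Indeed, the Borel--Moore homology of $C_d/\GL_d$ is pure of Tate type by \cite[Thm.~A]{Dav23}, and $\Omega$ is the Feit--Fine count \cite{FF60} of its points over a field of order $q^{-2}$.

\begin{lemma}
\label{basechange}
The $R$-module $\CA^T$ is free, and $\chi(\CA^T)=\Omega/(1-q^2)^2$. For every $T'\to T$, restriction gives an isomorphism of algebras $\HO_{T'}\otimes_R\CA^T\cong\CA^{T'}$.
\end{lemma}
\begin{proof}
The Leray spectral sequence for $C_d/(\GL_d\times T')\to\mathrm{B}T'$ has second page $\HO_{T'}\otimes\CA_d$. This lies in even degrees, so the sequence degenerates. Hence $\CA^{T'}\to\CA$ is surjective, and any homogeneous lift of a homogeneous basis of $\CA$ is an $\HO_{T'}$-basis of $\CA^{T'}$. Such a lift for $T$ restricts to such a lift for $T'$. Restriction respects the product, which is built from equivariant pullbacks and pushforwards.
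\end{proof}

\subsection{The morphism to the shuffle algebra}
We identify the equivariant Borel--Moore homology of the vector space $\mathfrak{gl}_d^2$ with $\CV_d$, the $x_i$ being the Chern roots of the tautological bundle. Let $\Phi\colon\CA^T\to\CV$ be given in length $d$ by $(-1)^{\binom d2}$ times the pushforward along $C_d\subset\mathfrak{gl}_d^2$. It preserves degrees, sends $e_a$ to $e_a$, and turns $u$ into multiplication by $x_1+\cdots+x_d$.

\begin{proposition}[{\cite[\S4]{SV13}}]
\label{shuffle}
The map $\Phi$ is a homomorphism of $R$-algebras.
\end{proposition}
\begin{proof}
We recall the calculation in order to fix the signs. Let $P\subset G=\GL_{d+d'}$ be the stabiliser of $\BC^d$, with Lie algebra $\mathfrak{p}=\mathfrak{l}\oplus\mathfrak{n}$. To multiply two classes, one views their external product as a class supported on $C_d\times C_{d'}\times\{0\}\subset\mathfrak{l}^2\times\mathfrak{n}$ and takes its refined pullback along
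\[
\mathfrak{p}^2\to\mathfrak{l}^2\times\mathfrak{n},\qquad(X,Y)\mapsto(X_{\mathfrak{l}},Y_{\mathfrak{l}},[X,Y]_{\mathfrak{n}}).
\]
This is done equivariantly for $T$ and the Levi subgroup, which has the same equivariant homology as $P$. One then pushes forward along $G\times_P\mathfrak{p}^2\to\mathfrak{gl}_{d+d'}^2$.

These operations commute with forgetting supports, so we can follow them on polynomials. In the products below, $i\leq d<j$. The inclusion $\{0\}\subset\mathfrak{n}$ multiplies by $\prod(x_{ij}+t_1+t_2)$, and the pullback changes nothing. By localisation on $G/P$, the pushforward multiplies by $\prod(t_1-x_{ij})(t_2-x_{ij})/(-x_{ij})$ and sums over shuffles. The total factor is $(-1)^{dd'}\prod\zeta(x_{ij})$, and its sign is absorbed by the signs in $\Phi$.
\end{proof}

\subsection{PBW isomorphism}
The following is the three loop case of the theorem of Davison and Meinhardt. No sign twist is needed, as the Euler form of this quiver is even. We use it only to identify $\hat{\fg}$.

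\begin{theorem}[{\cite[Thm.~C and \S\S5--6]{DM20}}]
\label{pbw}
The perverse filtration of $\CA$ satisfies $\FP_i\FP_j\subset\FP_{i+j}$ and $u\FP_i\subset\FP_{i+2}$. The algebra $\Gr^{\FP}\CA$ is the free supercommutative algebra on $\fg\otimes\BQ[u]$, where $\fg\otimes u^a$ lies in perverse degree $2a+1$.
\end{theorem}

Comparison with Theorem \ref{betti} shows that each $\fg_m$, for $m\geq1$, is one-dimensional and lies in cohomological degree $-2$.

\section{Evaluation on strings}

\begin{proposition}
\label{strings}
There is a surjective homomorphism of graded algebras $\theta\colon\CS\to U$ with $\theta(t_1)=t$, $\theta(t_2)=0$ and $\theta(e_a)=E_{1,a}$.
\end{proposition}
\begin{proof}
For a polynomial $p=\sum c_{a_1,\ldots,a_d}(t_1,t_2)\,x_1^{a_1}\cdots x_d^{a_d}$, not assumed symmetric, put
\begin{align*}
e(p)&=\sum c_{a_1,\ldots,a_d}(t_1,t_2)\,e_{a_1}\cdots e_{a_d}\in\CS,\\
E(p)&=\sum c_{a_1,\ldots,a_d}(t,0)\,E_{1,a_1}\cdots E_{1,a_d}\in U.
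\end{align*}
We must show that $e(p)=0$ implies $E(p)=0$. Then $\theta$ is well defined, and it is surjective by Lemma \ref{gen}. So suppose that
\begin{equation}
\label{ep}
e(p)=\sum_{\pi\in\FS_d}p(x_{\pi(1)},\ldots,x_{\pi(d)})\prod_{k<l}\zeta(x_{\pi(k)}-x_{\pi(l)})=0.
\end{equation}
Fix $N\geq1$ and nonnegative integers with $d_1+\cdots+d_N=d$. By Lemma \ref{faithful}, it is enough to show that the coefficient of $\tau_1^{d_1}\cdots\tau_N^{d_N}$ in $\rho_N(E(p))$ vanishes, when all the $\tau_s$ are written on the left.

Put $h=t_1+t_2=-t_3$, and treat $w_1,\ldots,w_N$ as independent variables. Let $y_1,\ldots,y_d$ be the concatenation of the $N$ \emph{strings}
\[
w_s+(d_s-1)h,\ \ldots,\ w_s+h,\ w_s\qquad(s=1,\ldots,N).
\]
The $y_k$ are distinct, so we can substitute $x_k=y_k$ in each term of \eqref{ep}. Call $\pi$ \emph{admissible} if the list $y_{\pi(1)},\ldots,y_{\pi(d)}$ contains every string in its original order. If $\pi$ is not admissible, it reverses two neighbours in some string. Its term then contains the factor $\zeta(-h)=\zeta(t_3)=0$.

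For $k<l$, the difference $y_k-y_l$ is either a positive multiple of $h$ or involves the $w_s$. So $\prod_{k<l}\zeta(y_k-y_l)$ is nonzero. Dividing by it, we obtain
\[
\sum_{\pi\text{ admissible}}p(y_{\pi(1)},\ldots,y_{\pi(d)})\prod_{\substack{k<l\\ \pi(k)>\pi(l)}}\frac{\zeta(y_{\pi(k)}-y_{\pi(l)})}{\zeta(y_{\pi(l)}-y_{\pi(k)})}=0.
\]
An admissible permutation only reverses pairs from different strings. So each ratio is
\[
\frac{\zeta(x)}{\zeta(-x)}=\frac{(x-t_1)(x-t_2)(x-t_3)}{(x+t_1)(x+t_2)(x+t_3)}
\]
for some $x$ involving the $w_s$. It is therefore regular along $t_2=0$, where it equals $1$, since $t_3=-t_1$ there. We conclude that
\begin{equation}
\label{limit}
\sum_{\pi\text{ admissible}}p(y_{\pi(1)},\ldots,y_{\pi(d)})\Big|_{t_1=t,\ t_2=0}=0.
\end{equation}

On the other hand, the relation $w\tau=\tau(w+t)$ gives
\[
\rho_N(E_{1,a_1}\cdots E_{1,a_d})=\sum_{s_1,\ldots,s_d}\tau_{s_1}\cdots\tau_{s_d}\prod_{k=1}^d(w_{s_k}+n_kt)^{a_k},
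\]
where $n_k$ is the number of $l>k$ with $s_l=s_k$. Sequences $(s_k)$ in which each $s$ occurs $d_s$ times correspond bijectively to admissible permutations, via $y_{\pi(k)}=w_{s_k}+n_kh$. So the coefficient we want is the left side of \eqref{limit}.
\end{proof}

\begin{example}
It matters that we divide before setting $t_2=0$, because $\CV/t_2\CV$ is commutative. For instance $[e_1,e_0]=-2\sigma_3=2t_1t_2h$ vanishes at $t_2=0$. Its quotient by $\zeta(h)=2t_1t_2$ is $h$, in agreement with $[E_{1,1},E_{1,0}]=t\tau^2$.
\end{example}

\section{Proofs of main results}

\begin{theorem}
\label{squeeze}
The $R$-algebra $\CA^T$ is generated by the $e_a$. The maps $\Phi$ and $\theta$ induce isomorphisms $\CA^T\cong\CS$ and $\CS/t_2\CS\cong U$.
\end{theorem}
\begin{proof}
Let $\CA'\subset\CA^T$ be the $R$-subalgebra generated by the $e_a$. By Proposition \ref{shuffle}, $\Phi$ maps $\CA'$ onto $\CS$. Multiplication by $t_2$ is injective on $\CS$, since $\CS$ consists of polynomials. Proposition \ref{strings} and Lemma \ref{basechange} now give
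\[
\chi(\CA^T)\geq\chi(\CA')\geq\chi(\CS)=\frac{\chi(\CS/t_2\CS)}{1-q^2}\geq\frac{\chi(U)}{1-q^2}=\frac{\Omega}{(1-q^2)^2}=\chi(\CA^T).
\]
So equality holds throughout. Hence the inclusion $\CA'\subset\CA^T$ and the surjections $\CA'\to\CS$ and $\CS/t_2\CS\to U$ are all bijective.
\end{proof}

\begin{theorem}
\label{algebras}
Every $\CA^{T'}$ is spherically generated. The assignment $e_a\mapsto E_{1,a}$ defines isomorphisms $\CA^{\BC^*}\cong U$, for the weights $(1,0)$, and $\CA\cong\UEA(\fw)$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{basechange} to Theorem \ref{squeeze}. The algebra $\CA^{T'}=\HO_{T'}\otimes_R\CA^T$ is generated by the $e_a$. Moreover $\CA^{\BC^*}=\CA^T/t_2\CA^T\cong U$, and so $\CA\cong U/tU=\UEA(\fw)$.
\end{proof}

\begin{theorem}
\label{lie}
The isomorphisms of Theorem \ref{algebras} identify $\hat{\fg}^{\BC^*}$ with $\FW$, and $\hat{\fg}$ with $\fw$.
\end{theorem}
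\begin{proof}
Consider any $\BQ[t]$-bialgebra structure on the algebra $\CA^{\BC^*}=U$ that is graded by length. By the counit axiom, the elements of length one are primitive. They generate $U$, so the coproduct is the standard one of the enveloping algebra. Since $\FW$ is free over the $\BQ$-algebra $\BQ[t]$, the primitive elements of the standard coproduct are exactly $\FW$. This proves the first statement.

For the second, identify $\CA$ with $\UEA(\fw)$. We first show that $E_{m,0}$ spans $\fg_m$. By Theorem \ref{pbw} and the sentence after it, a monomial in $\Gr^{\FP}\CA$ with $n$ factors and total $u$-degree $a$ has cohomological degree $2a-2n$ and perverse degree $2a+n$. In cohomological degree $-2$ we have $a=n-1$, so the only perverse degrees that occur are $1,4,7,\ldots$. Thus
\[
\FP_3\CA_m^{-2}=\FP_1\CA_m^{-2}=\fg_m.
\]
Now $E_{1,0}$ spans $\CA_1^{-2}=\fg_1$, and $E_{1,1}=uE_{1,0}\in\FP_3$. Suppose that $E_{m,0}\in\FP_1$. As $\Gr^{\FP}\CA$ is commutative,
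\[
mE_{m+1,0}=[E_{1,1},E_{m,0}]\in\FP_3\CA_{m+1}^{-2}=\fg_{m+1}.
\]
The claim follows by induction, since each $\fg_m$ is one-dimensional.

It remains to calculate the action of $u$. Multiplication by the sum of the variables is a derivation of $\CV$. So $u$ is a derivation of $\CA^T\cong\CS$, and of its quotient $\CA$. By \eqref{bracket} and the identity
\[
m((a+1)n-bm)+n(an-(b+1)m)=(m+n)(an-bm),
\]
the map $E_{m,a}\mapsto mE_{m,a+1}$ is a derivation of $\fw$, and so extends to one of $\CA$. The two derivations agree on the generators $E_{1,a}$, so they are equal. Therefore $u^aE_{m,0}=m^aE_{m,a}$, and $\hat{\fg}=\BQ[u]\cdot\fg=\fw$.
\end{proof}

\begin{theorem}
\label{yangian}
The assignment $e_a\mapsto e_a$ defines an isomorphism of $R$-algebras $\CY\to\CA^T$.
\end{theorem}
\begin{proof}
By Lemma \ref{relations} and Theorem \ref{squeeze}, it defines a surjection of graded $R$-algebras $\CY\to\CS\cong\CA^T$. Let $K$ be the kernel. As $\CA^T$ is free over $R$, the module $K$ is a direct summand of $\CY$. Modulo $(t_1,t_2)$, the surjection becomes the map $\UEA(\CL)\to\UEA(\fw)$ induced by $\lambda$, which is bijective by Proposition \ref{presentation}. Hence $K=(t_1,t_2)K$, and $K=0$ by Nakayama's lemma.
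\end{proof}

\end{document}
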